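\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\O{\mathcal{O}}
\def\X{\mathcal{X}}
\def\ZZ{\mathbb{Z}}

\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\pd}{proj.dim}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

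\title[Koszul complexes and $d$-tilting bundles on toric Fano stacks]{Koszul complexes and $d$-tilting bundles on toric Fano stacks of Picard number one or two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tilting bundle on a $d$-dimensional stack is $d$-tilting if its endomorphism algebra has global dimension at most $d$. Tomonaga classified the $d$-tilting sums of line bundles on smooth toric Fano stacks of Picard number one or two in terms of upper sets. In Picard number two, the original proof passes through non-commutative crepant resolutions, the Minamoto--Mori correspondence and a Beilinson-type theorem for graded dg rings.

We give a short proof of the whole classification, over any field, from Koszul complexes and Serre duality. The point is to work with the upper set that the given line bundles generate in the whole Picard group. We also identify the endomorphism algebras with the higher representation infinite algebras of type $\widetilde A$ and $\widetilde A\widetilde A$, by one argument for both types.
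\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Background from tilting theory for toric stacks}

A tilting bundle identifies the derived category of a smooth proper variety or stack with that of a finite dimensional algebra. The model is Beilinson's bundle on $\mathbb P^d$ \cite{Bei}, and on a toric stack one would like to find, as there, a sum of line bundles. Borisov and Hua \cite{BH} did this for smooth toric Fano stacks of Picard number at most two, and Efimov \cite{Efi} showed that it can be impossible in Picard number three.

In dimension $d$, the tilting bundles whose endomorphism algebras have global dimension at most $d$ are called \emph{$d$-tilting}. They matter in higher Auslander--Reiten theory because these algebras are $d$-representation infinite in the sense of Herschend, Iyama and Oppermann \cite{HIO}. Tomonaga \cite{Tom} found all $d$-tilting sums of line bundles on smooth toric Fano stacks of Picard number at most two, together with their endomorphism algebras. The three theorems below are taken from that paper. Our aim is to give them a short and self-contained proof.

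\subsection{Picard number one}

Let $\X$ be a $d$-dimensional smooth toric Fano stack. Order $G=\Pic\X$ by the monoid of effective classes, and let $\vec p\in G$ be the anticanonical class. For a finite set $T\subseteq G$, write $\E(T)=\bigoplus_{\vec g\in T}\O(\vec g)$. An upper set is \emph{non-trivial} if neither it nor its complement is empty.

\begin{Thm}[Theorem \ref{rk1}; {\cite[Theorem 3.5]{Tom}}]
If $\X$ has Picard number one, then $I\mapsto\E(I\setminus(I+\vec p))$ is a bijection from the non-trivial upper sets in $G$ to the tilting bundles consisting of line bundles. Each of these bundles is $d$-tilting.
\end{Thm}

\subsection{Picard number two}

Now let $\X$ have Picard number two, and let $q\colon G\to H=G/\ZZ\vec p$ be the quotient map. The Cox variables fall into two families $x_0,\dots,x_l$ and $y_0,\dots,y_{l'}$, with degrees $\vec x_i,\vec y_j\in G$. The group $H$ has rank one and is ordered by the monoid generated by the $q(\vec x_i)$ and the $-q(\vec y_j)$. Put $s=\sum_iq(\vec x_i)$.

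\begin{Thm}[Theorem \ref{rk2}; {\cite[Theorem 5.5]{Tom}}]
Consider the pairs $(I,I')$ in which $I$ is a non-trivial upper set in $H$ and $I'$ is a non-trivial upper set in $q^{-1}(I\setminus(I+s))\subseteq G$. Then
\[(I,I')\longmapsto\E(I'\setminus(I'+\vec p))\]
is a bijection from these pairs to the $d$-tilting bundles consisting of line bundles.
\end{Thm}

The main difficulty is to show that $T=I'\setminus(I'+\vec p)$ generates the derived category. In \cite{Tom}, the set $I$ is turned into a non-commutative crepant resolution by the main results of \cite{TomN}, and $I'$ into a grading on it. The graded algebra is shown to be AS-regular. The Minamoto--Mori correspondence \cite{MM} then bounds the global dimension, and a Beilinson-type theorem for graded dg rings \cite[Appendix A]{Tom} gives generation. Over $\mathbb C$ one could instead compute the rank of $K_0(\X)$ and apply a theorem of Borisov and Wang \cite[Theorem 4.14]{BW}, by which a strong exceptional collection of line bundles of that length is full. That theorem is proved by modifying the collection step by step, checking that it stays strong exceptional, until it becomes one of those in \cite{BH}.

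We use none of these results. Let $V$ be the upper set generated by $T$ in the \emph{whole} group $G$, and put $Z=V\setminus(V+\vec p)$. Then $Z$ has exactly one element over each $h\in H$, so it gives a family of line bundles $\LL_h$ indexed by $H$. Generation takes two steps.
\begin{enumerate}
\item For every $h$, either the Koszul complex of the $x_i$ or that of the $y_j$ joins $\LL_h$ to $\LL_{h+s}$ without leaving the family (Lemma \ref{key}). So the $\LL_h$ behave like the line bundles on a stack of Picard number one, and $T$ generates all of them.
\item The set $Z$ generates the derived category. This holds in every Picard number (Proposition \ref{strip}), and in Picard number one it is the only step.
\end{enumerate}

The classification is complete before any quiver is introduced. The endomorphism algebras are then read off from monomials.

\begin{Thm}[Theorem \ref{endo}; {\cite[Theorems 3.7 and 5.7]{Tom}}]
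As $\X$ varies, the endomorphism algebras of the bundles above are exactly the $d$-representation infinite algebras of type $\widetilde A$ in Picard number one, and exactly those of type $\widetilde A\widetilde A$ in Picard number two.
\end{Thm}

The tameness of these algebras and the description of their preprojective algebras \cite[Theorem 4.9]{Tom} precede the classification in \cite{Tom}. Here they follow from it (Corollary \ref{tame}).

\subsection{Relation to earlier work}

The plan of first filling a strip in $G$ with two Koszul complexes, and then moving out of the strip, is due to Borisov and Hua \cite[Proposition 5.10 and Theorem 5.11]{BH}. They apply it to the lattice points of a parallelogram, and their strip is bounded by two straight lines. A choice between the same two complexes also drives \cite[Section 4]{BW}. Our contribution is to replace the straight strip by the set $Z$, which is built from the given collection. With this choice their plan works for every pair $(I,I')$, and no convex geometry or modification of the collection is needed.

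The combinatorics of upper sets comes from \cite[Section 1]{TomN}. The passage between global dimension and anticanonical twists is a known argument, which \cite{Tom} uses and attributes in part to Buchweitz and Hille. The necessity half of the classification follows \cite{Tom}, and so does the construction of line bundles from a cut in Section \ref{secalg}; compare the height functions of Dramburg and Gasanova \cite{DG}. We prove everything that we need from these sources.

\subsection*{Conventions}
We work over an arbitrary field $k$, and $D=\Hom_k(-,k)$. Modules are right modules, and paths are composed like maps. Bundles consisting of line bundles are assumed to have no repeated summand and are counted up to isomorphism. We write $\thick$ for the thick subcategory generated by a set of objects.

\section{Preliminaries}

\subsection{Higher representation infinite algebras}

Let $d\ge1$, and let $A$ be a finite dimensional algebra of finite global dimension. Let $\nu$ be the Serre functor of $\per A$ and put $\nu_d=\nu[-d]$, so that $\nu_d^{-1}=\RHom_A(DA,-)[d]$.

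\begin{Def}[\cite{HIO}]
The algebra $A$ is \emph{$d$-representation infinite} if $\gl A\le d$ and $\nu_d^{-m}A\in\md A$ for all $m\ge0$. Its \emph{preprojective algebra} is then $\Pi_{d+1}(A)=\bigoplus_{m\ge0}\Hom(A,\nu_d^{-m}A)$. It is \emph{$d$-representation tame} if, in addition, $\Pi_{d+1}(A)$ is module-finite over a commutative noetherian ring.
\end{Def}

\begin{Lem}\label{gldim}
We have $\gl A\le d$ if and only if $H^{>0}(\nu_d^{-m}A)=0$ for all $m\ge0$.
\end{Lem}
\begin{proof}
If $\pd DA\le d$, then $\nu_d^{-1}$ preserves the complexes with $H^{>0}=0$. Conversely, the case $m=1$ says that $\Ext_A^{>d}(DA,A)=0$. As $\gl A$ is finite, this gives $\gl A=\pd DA\le d$.
\end{proof}

\subsection{Lattice polytopes}\label{polytope}

Let $N\cong\ZZ^d$, and let $P\subseteq N_{\mathbb R}$ be a $d$-dimensional simplicial lattice polytope with vertices $v_1,\dots,v_n$. Identify an affine function $c\colon N\to\ZZ$ with the vector $(c(v_i))_i\in\ZZ^n$, and let $\Lambda\subseteq\ZZ^n$ be the group of all such functions. The polynomial ring $S=k[z_1,\dots,z_n]$ is graded by
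\[H=\ZZ^n/\Lambda .\]
We write $\overline f\in H$ for the degree of a monomial $f$. Since $\Lambda$ contains the constant function $\mathbf 1$, the monomial $w=z_1\cdots z_n$ has $\overline w=0$.

If $n=d+1$, then $H$ is finite. If $n=d+2$, then $H$ has rank one, and we fix a surjection $\pi\colon H\to\ZZ$. The integers $\pi(\overline z_i)$ are the coefficients of the affine relation among the vertices. By elementary Gale duality \cite[5.4--5.6]{BH}, none of them is zero, each sign occurs at least twice, and the facets of $P$ are obtained by omitting one vertex of each sign. We rename the variables $x_0,\dots,x_l,y_0,\dots,y_{l'}$ so that
\[\pi(\overline x_i)>0>\pi(\overline y_j),\qquad l,l'\ge1,\qquad l+l'=d.\]
We order $H$ by the monoid generated by the $\overline x_i$ and the $-\overline y_j$, and put $s=\sum_i\overline x_i=-\sum_j\overline y_j$.

\subsection{Smooth toric Fano stacks}

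Suppose that the origin is an interior point of $P$, and put
\[G=\ZZ^n/\{c\in\Lambda\mid c(0)=0\}.\]
Then $S$ is also $G$-graded. We write $\deg f$ for the $G$-degree, and put $\vec p=\deg w$. We have
\begin{equation}\label{degc}
\deg z^c=c(0)\,\vec p\qquad(c\in\Lambda),
\end{equation}
so the natural map $q\colon G\to H$ has kernel $\ZZ\vec p$. A relation $\sum_i\delta_iv_i=0$ with positive integer coefficients gives a homomorphism $\delta\colon G\to\ZZ$ with $\delta(\deg z_i)=\delta_i>0$. Hence $S_0=k$, and the degrees of monomials form the positive cone of a partial order on $G$.

The smooth toric Fano stack of $P$ \cite{BCS,BH} is
\[\X=\X(P)=[U/\Spec k[G]],\qquad U=\bigcup_{F\text{ facet}}\Big\{\prod_{v_i\notin F}z_i\ne0\Big\}\subseteq\mathbb A^n .\]
It has dimension $d$, and $\vec g\mapsto\O(\vec g)$ identifies $G$ with $\Pic\X$, so the Picard number is $n-d$. Every coherent sheaf comes from a finitely generated $G$-graded $S$-module, and $H^r(\X,\O(\vec g))$ is the degree $\vec g$ part of $H^r(U,\O_U)$. By Hilbert's syzygy theorem the line bundles generate $\D^b(\Coh\X)$. For $T\subseteq G$, put
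\[\langle T\rangle=\big\{\vec g\in G\ \big|\ \O(\vec g)\in\thick\{\O(\vec t\,)\mid\vec t\in T\}\big\}.\]
Thus $T$ generates $\D^b(\Coh\X)$ exactly when $\langle T\rangle=G$.

Suppose that monomials $f_1,\dots,f_t$ have no common zero on $U$. Then their \emph{Koszul complex}
\[0\to\O(\vec g)\to\bigoplus_i\O(\vec g+\deg f_i)\to\bigoplus_{i<j}\O(\vec g+\deg f_if_j)\to\cdots\to\O(\vec g+\deg f_1\cdots f_t)\to0\]
is exact for every $\vec g\in G$. Hence each end term lies in the thick subcategory generated by the other terms.

A vector bundle $\E$ is \emph{tilting} if $\Ext^{>0}(\E,\E)=0$ and $\thick\E=\D^b(\Coh\X)$. In this case $\RHom(\E,-)$ is an equivalence $\D^b(\Coh\X)\simeq\per\End(\E)$ \cite{Kel}. It is \emph{$d$-tilting} if also $\gl\End(\E)\le d$.

\begin{Lem}\label{coh}
Let $n\le d+2$ and $\vec g\in G$.
\begin{enumerate}
\item We have $H^0(\O(\vec g))=S_{\vec g}$ and $H^{>d}(\O(\vec g))=0$. Moreover, $H^d(\O(\vec g))\ne0$ if and only if $\vec g\le-\vec p$.
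\item There are $0<r<d$ and $m\in\ZZ$ with $H^r(\O(\vec g+m\vec p))\ne0$ if and only if $n=d+2$ and either $q(\vec g)\ge s$ or $q(\vec g)\le-s$.
\item The functor $(-\vec p)[d]$ is a Serre functor of $\D^b(\Coh\X)$.
\end{enumerate}
\end{Lem}
\begin{proof}
The scheme $U$ is $\mathbb A^{d+1}\setminus0$ or $(\mathbb A^{l+1}\setminus0)\times(\mathbb A^{l'+1}\setminus0)$. By the usual \v Cech computation and the K\"unneth formula, $H^*(U,\O_U)$ has the following basis of Laurent monomials. Those with all exponents non-negative lie in $H^0$, and those with all exponents negative lie in $H^d$. If $n=d+2$, there are also those with exactly the $x$-exponents negative, in $H^l$, and those with exactly the $y$-exponents negative, in $H^{l'}$. The $H$-degrees of the last two kinds are precisely the elements $\le-s$ and the elements $\ge s$, respectively. This proves (1) and (2).

Part (3) is Serre duality, which over any field can be read off from this basis. Applying $\delta$ or $\pi q$ shows that each $G$-degree contains finitely many basis elements. The cup product into $H^d(\O(-\vec p))=kw^{-1}$ pairs $f$ with $(fw)^{-1}$ and with no other basis element. So the natural map $\Hom(F,E(-\vec p)[d])\to D\Hom(E,F)$, given by composition and trace, is bijective for shifts of line bundles, and hence for all $E$ and $F$.
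\end{proof}

\subsection{Combinatorics of upper sets}

Let $X$ be a partially ordered set with an automorphism $x\mapsto x+p$. Assume that $x<x+p$ for all $x$, and that for all $x,y$ there is $m\in\ZZ$ with $x+mp\ge y$. This holds for $G$ with $p=\vec p$, and hence for any union of $\ZZ\vec p$-cosets in $G$. If $n=d+2$, it also holds for $H$ with $p=s$, because $2s$ is the sum of the generators of the order.

\begin{Def}
A \emph{window} is a set $J(I)=I\setminus(I+p)$, where $I\subseteq X$ is a non-trivial upper set. A subset $T\subseteq X$ is \emph{narrow} if there are no $x,y\in T$ with $x\ge y+p$. It is \emph{convex} if it contains every element lying between two of its elements.
\end{Def}

\begin{Lem}[cf.\ {\cite[Section 1]{TomN}}]\label{window}
\leavevmode
\begin{enumerate}
\item A window $J(I)$ is convex and narrow, and meets each orbit exactly once. It determines $I$, since $I=J(I)+\ZZ_{\ge0}p$.
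\item If $T$ is non-empty and narrow, then the upper set $I$ generated by $T$ is non-trivial and $T\subseteq J(I)$. In particular, a narrow set meeting every orbit is a window.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Since $I$ and $I+p$ are upper sets, $J(I)$ is convex and narrow. Each orbit is a chain that meets both $I$ and its complement. So it has a least element in $I$, and this is its only element in $J(I)$.

(2) Narrowness says exactly that $T$ is disjoint from $I+p$.
\end{proof}

\section{Tilting theory in Picard number one}

We begin with two propositions that will serve in Picard number two as well. The first reduces the classification to a question of generation.

\begin{Prop}\label{criterion}
Let $n\le d+2$, and let $T\subseteq G$ be finite. Then $\E(T)$ is $d$-tilting if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] $T$ is narrow in $G$.
\item[(b)] If $n=d+2$, then $q(T)$ is narrow in $H$.
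\item[(c)] $\langle T\rangle=G$.
\end{enumerate}
In this case $\End(\E(T))$ is $d$-representation infinite. If $\E(T)$ is only assumed to be tilting, then (a) and (c) still hold, and $\#T$ is the rank of $K_0(\X)$.
\end{Prop}
\begin{proof}
Put $\E=\E(T)$. By Lemma \ref{coh}(1), $\Ext^d(\O(\vec g),\O(\vec g\,'+m\vec p))\ne0$ exactly when $\vec g\ge\vec g\,'+(m+1)\vec p$. So (a) is equivalent to $\Ext^d(\E,\E)=0$, and it implies $\Ext^d(\E,\E(m\vec p))=0$ for all $m\ge0$. By Lemma \ref{coh}(2), (b) is equivalent to $\Ext^r(\E,\E(m\vec p))=0$ for all $0<r<d$ and $m\in\ZZ$. Here it is enough to take $m\ge0$, because Serre duality exchanges $(r,m)$ with $(d-r,-m-1)$. Thus (a) and (b) together are equivalent to
\begin{equation}\label{vanish}
\Ext^{>0}(\E,\E(m\vec p))=0\qquad\text{for all }m\ge0 .
\end{equation}

In particular, (a)--(c) imply that $\E$ is tilting, and a tilting $\E$ satisfies (a) and (c). So assume that $\E$ is tilting. The algebra $A=\End(\E)$ is triangular with diagonal entries $S_0=k$. Hence $\gl A<\infty$, and $K_0(\X)\cong K_0(\per A)$ has rank $\#T$. Since equivalences commute with Serre functors, $\nu_d^{-m}A\cong\RHom(\E,\E(m\vec p))$. By Lemma \ref{gldim}, \eqref{vanish} is therefore equivalent to $\gl A\le d$. It also gives $\nu_d^{-m}A\in\md A$ for $m\ge0$.
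\end{proof}

The second proposition holds in every Picard number.

\begin{Prop}\label{strip}
Let $V\subseteq G$ be the upper set generated by a finite non-empty set. Then $\langle J(V)\rangle=G$.
\end{Prop}
\begin{proof}
The function $\delta$ is bounded below on $V$, so $V$ is non-trivial. We first show $V\subseteq\langle J(V)\rangle$ by induction on $\delta$. If $\vec g\in V\setminus J(V)$, then $\vec g-\vec p\in V$. In the Koszul complex of $z_1,\dots,z_n$ running from $\O(\vec g-\vec p)$ to $\O(\vec g)$, all degrees but the last lie in $V$ and have smaller $\delta$ than $\vec g$. Hence $\vec g\in\langle J(V)\rangle$.

Now let $\vec g\in G$ be arbitrary. For each facet $F$, choose $c_F\in\Lambda$ that is zero on $F$ and positive on $P\setminus F$. The monomial $z^{c_F}$ involves exactly the $z_i$ with $v_i\notin F$, so these monomials have no common zero on $U$. By \eqref{degc}, their degrees are positive multiples of $\vec p$. After multiplying the $c_F$ by a large integer, we have $\vec g+\deg z^{c_F}\in V$ for all $F$. In their Koszul complex starting at $\O(\vec g)$, all later degrees then lie in $V$. Hence $\vec g\in\langle J(V)\rangle$.
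\end{proof}

\begin{Thm}\label{rk1}
Let $n=d+1$. For a finite set $T\subseteq G$, the following are equivalent.
\begin{enumerate}
\item $\E(T)$ is tilting.
\item $\E(T)$ is $d$-tilting.
\item $T$ is a window in $G$.
\end{enumerate}
Thus $I\mapsto\E(J(I))$ is a bijection from the non-trivial upper sets in $G$ to the tilting bundles consisting of line bundles.
\end{Thm}
\begin{proof}
A window $J(I)$ is finite because $H$ is finite. It is narrow and generates the upper set $I$, so Propositions \ref{strip} and \ref{criterion} give (3)$\Rightarrow$(2). The implication (2)$\Rightarrow$(1) is trivial. If (1) holds, then $T$ is narrow and so lies in a window $T'$. Both $\E(T)$ and $\E(T')$ are tilting, so $\#T=\#T'$ and $T=T'$. The last assertion follows from Lemma \ref{window}(1).
\end{proof}

\section{Tilting theory in Picard number two}

In this section $n=d+2$. Write $\vec x_i=\deg x_i$ and $\vec y_j=\deg y_j$, and put $\vec a=\sum_i\vec x_i$ and $\vec b=\sum_j\vec y_j$. Then
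\[\vec a+\vec b=\vec p,\qquad q(\vec a)=q(-\vec b)=s.\]

\subsection{Koszul complexes inside a window}

Fix a window $Z=J(V)$ in $G$. By Lemma \ref{window}(1), each $h\in H$ has a unique lift $\vec g\in Z$, and we put $\LL_h=\O(\vec g)$. The next lemma is the main point of the paper.

\begin{Lem}\label{key}
For every $h\in H$ there is an exact sequence whose end terms are $\LL_h$ and $\LL_{h+s}$, in some order, and whose other terms are direct sums of bundles $\LL_{h'}$ with $h<h'<h+s$.
\end{Lem}
\begin{proof}
Let $\vec g\in Z$ lie over $h$. Since $\vec g-\vec b\le\vec g\le\vec g+\vec a$, we have $\vec g-\vec b\notin V+\vec p$ and $\vec g+\vec a\in V$.
\begin{itemize}
\item If $\vec g-\vec b\in V$, then $\vec g-\vec b\in Z$. Take the Koszul complex of $y_0,\dots,y_{l'}$ from $\O(\vec g-\vec b)=\LL_{h+s}$ to $\O(\vec g)=\LL_h$.
\item If $\vec g-\vec b\notin V$, then adding $\vec p$ gives $\vec g+\vec a\notin V+\vec p$, so $\vec g+\vec a\in Z$. Take the Koszul complex of $x_0,\dots,x_l$ from $\O(\vec g)=\LL_h$ to $\O(\vec g+\vec a)=\LL_{h+s}$.
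\end{itemize}
The inner terms have degrees $\vec g-\sum_{j\in K}\vec y_j$ or $\vec g+\sum_{i\in K}\vec x_i$, respectively, where $K$ is a non-empty proper set of indices. These degrees lie in $Z$ by convexity, and their images in $H$ lie strictly between $h$ and $h+s$.
\end{proof}

\begin{Prop}\label{fill}
For every window $J=J(I)$ in $H$, we have $Z\subseteq\langle Z\cap q^{-1}(J)\rangle$.
\end{Prop}
\begin{proof}
We must show that the $\LL_h$ with $h\in J$ generate all the $\LL_h$. The set $J$ is finite because $H/\ZZ s$ is finite. So $\pi$ is bounded below on $I=J+\ZZ_{\ge0}s$ and bounded above on $I^c=J-\ZZ_{>0}s$.

If $h\in I\setminus J$, then $h-s\in I$. By Lemma \ref{key}, $\LL_h$ is generated by the $\LL_{h'}$ with $h-s\le h'<h$, and all these $h'$ lie in $I$. Ascending induction on $\pi(h)$ settles the case $h\in I$.

If $h\notin I$, then $h+s\notin I+s$. By Lemma \ref{key}, $\LL_h$ is generated by the $\LL_{h'}$ with $h<h'\le h+s$, and all these $h'$ lie in $(I+s)^c=J\cup I^c$. Descending induction on $\pi(h)$ finishes the proof.
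\end{proof}

\subsection{Classification of \texorpdfstring{$d$}{d}-tilting bundles}

\begin{Thm}\label{rk2}
For a finite set $T\subseteq G$, the following are equivalent.
\begin{enumerate}
\item $\E(T)$ is $d$-tilting.
\item $T$ is a window in $q^{-1}(J)$ for some window $J$ in $H$.
\end{enumerate}
Thus $(I,I')\mapsto\E(J(I'))$ is a bijection from the pairs of non-trivial upper sets $I\subseteq H$ and $I'\subseteq q^{-1}(J(I))$ to the $d$-tilting bundles consisting of line bundles.
\end{Thm}
\begin{proof}
(2)$\Rightarrow$(1) The sets $T$ and $q(T)=J$ are narrow, so by Proposition \ref{criterion} we need only show $\langle T\rangle=G$. Let $V$ be the upper set generated by $T$ in $G$, and put $Z=J(V)$. Then $T\subseteq Z\cap q^{-1}(J)$ by Lemma \ref{window}(2). Both sides have exactly one element over each point of $J$, so
\[T=Z\cap q^{-1}(J).\]
Now $Z\subseteq\langle T\rangle$ by Proposition \ref{fill}, and $\langle Z\rangle=G$ by Proposition \ref{strip}.

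(1)$\Rightarrow$(2) By Proposition \ref{criterion}, $q(T)$ and $T$ are narrow. So $q(T)$ lies in a window $J$ in $H$, and $T$ lies in a window $T'$ in $q^{-1}(J)$. We have just shown that $\E(T')$ is tilting. Hence $\#T=\#T'$ and $T=T'$.

Finally, $q$ maps $J(I')$ bijectively onto $J(I)$. So $J(I')$ is finite, and it determines both $I$ and $I'$ by Lemma \ref{window}(1).
\end{proof}

Windows exist by Lemma \ref{window}(2), applied to a single point. So Theorems \ref{rk1} and \ref{rk2} also give the existence of $d$-tilting bundles consisting of line bundles.

\begin{Ex}
Let $\X=\mathbb P^1\times\mathbb P^1$, so that $G=\ZZ^2$, $\vec a=(2,0)$ and $\vec b=(0,2)$. The set
\[T=\{(1,0),(0,1),(1,1),(2,2)\}\]
satisfies condition (2). Here $V=\ZZ_{\ge0}^2\setminus\{0\}$, and $Z$ consists of $(2,2)$ and the points of $V$ with a coordinate at most $1$. So the strip $Z$ is bent through a right angle. The ascending induction in Proposition \ref{fill} produces $\O(2,1)$ and then $\O(2,0)$ from the sequences
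\begin{gather*}
0\to\O(0,1)\to\O(1,1)^{\oplus2}\to\O(2,1)\to0,\\
0\to\O(2,0)\to\O(2,1)^{\oplus2}\to\O(2,2)\to0 .
\end{gather*}
The first is a Koszul complex of the $x_i$. The second uses the $y_j$, because $(2,2)+\vec a\notin Z$.
\end{Ex}

\section{Higher representation infinite algebras of type \texorpdfstring{$\widetilde A$ and $\widetilde A\widetilde A$}{\~A and \~A\~A}}\label{secalg}

We now determine the endomorphism algebras, for both Picard numbers at once. Let $P$ be as in Subsection \ref{polytope}, with $n\le d+2$ and no condition on the origin. Put $J=H$ if $n=d+1$, and let $J=J(I)$ be a window in $H$ if $n=d+2$. Call a monomial $f$ \emph{allowed at} $h\in J$ if $h+\overline f\in J$.

\subsection{Quivers and cuts}

\begin{Lem}\label{allowed}
Let $n=d+2$ and fix $h\in J$.
\begin{enumerate}
\item If an allowed monomial involves only one family of variables, then its divisors are allowed.
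\item Let $e$ and $e'$ be squarefree monomials in the $x_i$ and in the $y_j$, respectively. If both are allowed, or if neither is, then $ee'$ is allowed.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (1) and the first case of (2) follow from the convexity of $J$. For the second case, note that $0\le\overline e\le s$ and $-s\le\overline{e'}\le0$. So $h+\overline e\in I+s$ and $h+\overline{e'}\notin I$. The former gives $h+\overline{ee'}\in I$, and the latter gives $h+\overline{ee'}\notin I+s$.
\end{proof}

\begin{Def}\label{defalg}
Let $Q$ be the quiver with vertex set $J$ and with an arrow $h\to h+\overline f$, \emph{labelled} $f$, whenever $f$ is a variable allowed at $h$, or $n=d+2$ and $f=x_iy_j$ with neither factor allowed at $h$. The label of a path is the product of the labels of its arrows. Let $\Gamma$ be the quotient of $kQ$ that identifies paths with the same source and label.

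A set $C$ of arrows is a \emph{cut} if every cycle labelled $w$ contains exactly one arrow of $C$. It is \emph{bounding} if $Q\setminus C$ is acyclic. For a bounding cut, let $A(Q,C)$ be the quotient of $k(Q\setminus C)$ that identifies paths with the same source and label. It is said to be \emph{of type $\widetilde A$} if $n=d+1$, and \emph{of type $\widetilde A\widetilde A$} if $n=d+2$.
\end{Def}

Remark \ref{compare} matches this with the original definitions. For $n=d+2$, the next two lemmas correspond to \cite[4.2, 4.5 and 4.7]{Tom} and the path construction of \cite{TomN}.

\begin{Lem}\label{paths}
Let $f$ be a monomial allowed at $h\in J$.
\begin{enumerate}
\item Some path from $h$ has label $f$. In particular, $Q$ is strongly connected.
\item For a cut $C$, all such paths contain the same number $\varepsilon(h,f)$ of arrows of $C$, counted with multiplicity.
\end{enumerate}
\end{Lem}
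\begin{proof}
(1) By induction, it is enough to find an arrow from $h$ whose label divides $f\ne1$. This is clear if $n=d+1$, and follows from Lemma \ref{allowed}(1) if $f$ involves only one family. If $x_iy_j$ divides $f$, then one of $x_i$, $y_j$, $x_iy_j$ labels an arrow from $h$. For the second claim, every element of $H$ is the degree of a monomial, since $\overline w=0$.

(2) If $f$ is squarefree, then one path labelled $w/f$ closes all the given paths to cycles labelled $w$, and the claim follows. In general we use induction on the total degree of $f$. Let $\alpha$ be an arrow from $h$ whose label divides $f$. By induction, all paths labelled $f$ that begin with $\alpha$ give the same count $\varepsilon_\alpha$. We have $\varepsilon_\alpha=\varepsilon_\beta$ whenever both labels divide a squarefree divisor $e$ of $f$ that is allowed at $h$. Indeed, extend $\alpha$ and $\beta$ to paths labelled $e$, and follow both by one path labelled $f/e$.

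So we are done if the product of the variables dividing $f$ is allowed. Otherwise $n=d+2$, and we split this product into its two families as $e_xe_y$. By Lemma \ref{allowed}, neither factor is $1$ and exactly one is allowed. By symmetry, suppose that it is $e_y$. Then each $y_j$ dividing $f$ is allowed, so every $\alpha$ is labelled by a single variable. Fix $\beta$ labelled by such a $y_j$. We compare $\alpha$ with $\beta$ using $e=e_y$ if $\alpha$ is labelled by some $y_{j'}$, and using $e=x_ie_y$ if $\alpha$ is labelled by $x_i$. The latter monomial is allowed by Lemma \ref{allowed}(2).
\end{proof}

Thus the pairs $(h,f)$ with $f$ allowed at $h$ form a basis of $\Gamma$. A cut grades $\Gamma$ by $\varepsilon$, and for a bounding cut we have $A(Q,C)=\Gamma_0$.

\begin{Lem}\label{type}
For a cut $C$ there is a unique $u\in N$, called its \emph{type}, such that $\varepsilon(h,z^c)=c(u)$ for all $h\in J$ and $c\in\Lambda\cap\ZZ^n_{\ge0}$. The cut is bounding if and only if $u$ is an interior point of $P$.
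\end{Lem}
\begin{proof}
The labels of the cycles at any vertex are the $z^c$ with $c\in\Lambda\cap\ZZ^n_{\ge0}$. If $f$ labels a path from $h$ to $h'$, then
\[\varepsilon(h,z^c)+\varepsilon(h,f)=\varepsilon(h,z^cf)=\varepsilon(h,f)+\varepsilon(h',z^c).\]
So $\varepsilon(h,z^c)$ is independent of $h$. It is additive in $c$, and $\Lambda\cap\ZZ^n_{\ge0}$ generates $\Lambda$ because it contains $\mathbf 1$. We obtain a homomorphism $\Lambda\to\ZZ$ with $\mathbf 1\mapsto1$, which is evaluation at a unique point $u\in N$. The cut is bounding if and only if $c(u)>0$ for every non-zero $c\in\Lambda$ that is non-negative on $P$. This says that $u$ is interior.
\end{proof}

\begin{Rem}\label{compare}
For $n=d+1$, $Q$ is the Cayley quiver of $H=L/B$, where $L=\ZZ^{d+1}/\ZZ\mathbf 1$ and $B=\Lambda/\ZZ\mathbf 1$. Every subgroup $B\subseteq L$ of finite index occurs: take as vertices of $P$ the coordinate functions in the affine lattice $\{\phi\in\Hom(\Lambda,\ZZ)\mid\phi(\mathbf 1)=1\}$. Paths with the same source and label differ by interchanges of consecutive variables, and by Lemma \ref{paths}(2) these keep a path inside $Q\setminus C$. So the relations of $A(Q,C)$ are generated by commutative squares, as in \cite[5.6]{HIO}.

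For $n=d+2$, our $Q$, $\Gamma$ and $C$ are written $Q(C)$, $\Gamma(B,C)$ and $C'$ in \cite[Section 4]{Tom}. There an algebra of type $\widetilde A\widetilde A$ is defined as $\Gamma_0$ for a cut of interior type. By Lemmas \ref{paths} and \ref{type}, this agrees with Definition \ref{defalg}.
\end{Rem}

\subsection{Cuts and endomorphism algebras}

Translating $P$ by a lattice vector leaves $\Lambda$, $H$ and $Q$ unchanged, and translates the types of the cuts. So every bounding cut has type $0$ for a suitable position of $P$.

\begin{Thm}\label{endo}
Suppose that the origin is an interior point of $P$, and let $\X=\X(P)$. There is a bijection $T\mapsto C(T)$ from the windows in $q^{-1}(J)$, modulo translation by $\ZZ\vec p$, to the cuts of type $0$, and
\[\End_\X(\E(T))\cong A(Q,C(T)).\]
Consequently, the algebras of type $\widetilde A$ (respectively, $\widetilde A\widetilde A$) are exactly the endomorphism algebras of the $d$-tilting bundles consisting of line bundles in Picard number one (respectively, two).
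\end{Thm}
\begin{proof}
Let $T=\{\vec g_h\mid h\in J\}$ be any set of lifts, with $q(\vec g_h)=h$. For $f$ allowed at $h$, define an integer $\varepsilon_T(h,f)$ by
\begin{equation}\label{height}
\vec g_h+\deg f=\vec g_{h+\overline f}+\varepsilon_T(h,f)\,\vec p .
\end{equation}
This function is additive along paths, and $\varepsilon_T(h,z^c)=c(0)$ for $c\in\Lambda\cap\ZZ^n_{\ge0}$ by \eqref{degc}. It takes a negative value exactly when $\vec g_{h'}\ge\vec g_h+\vec p$ for some $h,h'$. So $T$ is a window if and only if $\varepsilon_T\ge0$.

Let $T$ be a window. Every arrow lies on a cycle labelled $w$ by Lemma \ref{paths}(1), and $\varepsilon_T$ is $1$ on such a cycle. So $\varepsilon_T$ is $0$ or $1$ on each arrow. The arrows with value $1$ form a cut $C(T)$ of type $0$, whose counting function is $\varepsilon_T$. By \eqref{height}, the basis elements $(h,f)$ of $\Gamma_m$ that end at $h'$ correspond to the monomials in $S_{\vec g_{h'}-\vec g_h+m\vec p}=\Hom(\O(\vec g_h),\O(\vec g_{h'}+m\vec p))$. Hence
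\begin{equation}\label{orbit}
\Gamma\cong\bigoplus_{m\ge0}\Hom(\E(T),\E(T)(m\vec p))
\end{equation}
as graded algebras. In degree zero this is the required isomorphism.

Conversely, let $C$ be a cut of type $0$. The function $\deg f-\varepsilon(h,f)\vec p$ is additive along paths, and it vanishes on cycles by \eqref{degc} and Lemma \ref{type}. As $Q$ is strongly connected, it has the form $\vec g_{h+\overline f}-\vec g_h$ for elements $\vec g_h\in G$ that are unique up to a common translation. If we arrange that $q(\vec g_h)=h$ at one vertex, then this holds at all vertices. So there is a set of lifts $T$ with $\varepsilon_T=\varepsilon$, unique up to translation by $\ZZ\vec p$. It is a window because $\varepsilon\ge0$, and $C(T)=C$.

The last assertion now follows from Theorems \ref{rk1} and \ref{rk2} and Lemma \ref{type}.
\end{proof}

\begin{Cor}\label{tame}
For every bounding cut $C$, the algebra $A=A(Q,C)$ is $d$-representation tame, and $\Pi_{d+1}(A)\cong\Gamma$ as graded algebras.
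\end{Cor}
\begin{proof}
By Theorem \ref{endo}, $A\cong\End(\E(T))$ for a $d$-tilting bundle $\E(T)$. So $A$ is $d$-representation infinite by Proposition \ref{criterion}. Since $\nu_d^{-1}$ corresponds to the twist $(\vec p)$, the right-hand side of \eqref{orbit} is $\Pi_{d+1}(A)$. Finally, $\Gamma$ is a finite direct sum of $H$-homogeneous components of the noetherian ring $S$. Each of these is finitely generated over the component of $H$-degree zero, which is a commutative noetherian ring.
\end{proof}

\end{document}
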